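\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Xs}{\mathbb X}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\hJ}{\widehat J}
\newcommand{\hS}{\widehat S}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bi}{\mathbf i}
\newcommand{\one}{\mathbf 1}

\title{Optimal Concentration of Empirical Risk Minimizers\\ for All Growth Exponents}
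\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the distance from the set of empirical risk minimizers to the set of true minimizers in an arbitrary metric space. The risks grow with exponent $\beta$ around their minimizers, and the centered cost is H\"older with exponent $\alpha$. For sub-exponential H\"older constants and $0<\beta-\alpha<2$, Escande proved a concentration inequality whose rate degenerates as $\beta-\alpha\to2$. It also has an additive remainder, governed by the probability that the empirical risk fails to grow. We show that for all $\beta>\alpha$ the distance, raised to the power $\beta-\alpha$, is at most of order $n^{-\alpha/\beta}+\sqrt{t/n}+t/n$ at confidence $1-e^{-t}$, and that each of the three terms is necessary. There is no remainder, the sets of minimizers may be unbounded, and growth of the empirical risk is needed only with a fixed positive probability. This last hypothesis cannot be removed. The result follows from a comparison with a mean of independent real random variables, which also covers heavy tails and gives exact recovery when $\beta=\alpha$.
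\end{abstract}

\section{Introduction}

Consider a probability space $(\Xs,\mu)$, a metric space $(\M,\vartheta)$, a cost $l:\M\times\Xs\to\R$ and a penalty $\RR:\M\to\R\cup\{+\infty\}$. The risk and the empirical risk of a sample $\bx\in\Xs^n$ are
\[
J(\phi)=\E_{X\sim\mu}[l(\phi,X)]+\RR(\phi),\qquad
\hJ_\bx(\phi)=\frac1n\sum_{i=1}^n l(\phi,x_i)+\RR(\phi).
\]
Their sets of minimizers are denoted by $S$ and $\hS_\bx$. For $\bX\sim\mu^n$ and $\hS=\hS_\bX$, we seek tail bounds on
\[
\vartheta(\hS;S)=\sup_{\phi\in\hS}\inf_{\psi\in S}\vartheta(\phi,\psi)
\]
that use neither convexity nor the dimension or entropy of $\M$. Barycenters, leading eigenvectors and penalized regression estimators are all of this form.

\subsection{Problem History and Related Works}

\paragraph{Uniform convergence.}
Sch\"otz \cite{Sch} and Ahidar-Coutrix, Le Gouic and Paris \cite{ALP} combine growth of $J$ with chaining. Zekhnini, Escande and Iutzeler \cite{ZEI} treat non-convex risks on subsets of $\R^p$ with quadratic growth and general sets of minimizers. These results assume no growth of the empirical risk, and their rates depend on the entropy or the dimension of $\M$.

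\paragraph{Algorithm stability.}
Stability \cite{BE,FV,BKZ} gives bounds free of entropy. For strongly convex Lipschitz costs, Klochkov and Zhivotovskiy \cite{KZ} obtained an excess risk of order $\log(n)\log(1/\delta)/n$ with probability $1-\delta$. Nguyen-Cung and Nguyen \cite{NN1,NN2} removed the factor $\log n$. In \cite{NN2} they also allow several empirical minimizers, for Lipschitz costs and quadratic empirical growth. Their concentration inequality uses sensitivity bounds that hold for all samples. Liu and Tong \cite{LT} prove entropy-free bounds for convex problems without a uniform Lipschitz constant.

\paragraph{Concentration in metric spaces.}
The closest work is that of Escande \cite{Esc}, whose framework we adopt. There, $J$ grows like $\tau\vartheta^\beta$, and $l$ satisfies a quadruple inequality with exponent $\alpha$ and a sub-exponential constant $a$. Outside an event of probability $p_n\le3/4$, the empirical minimizers lie in the region where these properties hold, and the empirical risk also grows with exponent $\beta$. Write
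\[
\gamma=\beta-\alpha,\qquad L=\|a\|_{\psi_1}/\tau,\qquad t=\log(1/\delta).
\]
The main theorem of \cite{Esc} states that, with probability at least $1-p_n-\delta$,
\begin{equation}\label{eq:old}
\begin{aligned}
\vartheta(\hS;S)^\gamma&\lesssim L\Big(n^{-\frac\alpha\beta}+\sqrt{t/n}+t/n\Big)+K p_n^{\frac{\gamma}{2\beta}}
&&\text{if }0<\gamma\le1,\\
\vartheta(\hS;S)&\lesssim L^{\frac1\gamma}\Big(n^{-\frac{\alpha}{\beta\gamma}}+\sqrt t\,n^{\frac12-\frac1\gamma}+t\,n^{1-\frac2\gamma}\Big)+K n^{1-\frac1\gamma}p_n^{\frac1{2\beta}}
&&\text{if }1<\gamma<2.
\end{aligned}
\end{equation}
The implicit constants depend on $(\alpha,\beta)$, and $K$ depends also on $L$ and on the diameter of $S$. The same paper bounds a conditional expectation for every $\gamma>0$. When $p_n=0$, that bound and Markov's inequality give $\vartheta(\hS;S)^\gamma\lesssim Ln^{-\alpha/\beta}\delta^{-\gamma/\beta}$.

Three questions are left open in \cite{Esc}. Is the loss of rate in \eqref{eq:old} as $\gamma\to2$ real? What happens when $\beta=\alpha$? And when does the empirical growth condition hold with high probability?

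\subsection{Contributions}

Under the assumptions of \cite{Esc}, for every $\beta>\alpha$ and $\delta\le1/2$, we prove that
\begin{equation}\label{eq:new}
\vartheta(\hS;S)\le 2\Big[CL\Big(n^{-\alpha/\beta}+\sqrt{t/n}+t/n\Big)\Big]^{1/\gamma}
\end{equation}
with probability at least $1-p_n-\delta$, where $C$ is universal.

\begin{itemize}
\item \emph{The rate is optimal on the whole range.} Theorem \ref{thm:lower} matches \eqref{eq:new} jointly in $n$, $\delta$ and $L$. For instance, when $\alpha=1$ and $\beta\to3$, the exponent of $1/n$ in \eqref{eq:old} tends to $0$, while the true exponent tends to $1/6$. When $\beta=\alpha$, the distance vanishes with high probability.
\item \emph{Empirical growth is not needed with high probability.} Any fixed positive probability suffices, and it affects only the constant. Samples at which growth fails contribute neither a remainder nor a failure probability. Without any such hypothesis there is no dimension-free rate.
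\item \emph{The other restrictions are removed.} The set $S$ need not be bounded, and $a$ need not be a pseudometric. The general statement, Theorem \ref{thm:main}, requires only that the H\"older constant be integrable.
\end{itemize}

Sections \ref{sec:prelim} and \ref{sec:ass} contain the notation and the assumptions. The results are stated in Section \ref{sec:main}, and the estimates behind them are proved in Section \ref{sec:proofs}. Section \ref{sec:app} gives two applications. The appendix contains the proofs of the corollaries and of the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{General Facts}

We write $\|\xi\|_{\psi_1}=\inf\{K>0:\E e^{|\xi|/K}\le2\}$. Three classical results will be used.

\emph{McShane's extension} \cite{McS}. A real Lipschitz function on a subset of a pseudometric space extends to the whole space with the same constant. If it takes values in a closed interval, then after truncation so does the extension.

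\emph{The Erd\H os--Littlewood--Offord inequality} \cite{Erd}. Let $u_1,\dots,u_N$ be real numbers, at least $m\ge1$ of which exceed $\ell$ in absolute value. The proportion of sets $I\subseteq\{1,\dots,N\}$ for which $\sum_{i\in I}u_i$ lies in a given interval of length $\ell$ is at most $\binom{m}{\lfloor m/2\rfloor}2^{-m}\le m^{-1/2}$.

\emph{The Fuk--Nagaev inequality} \cite{Nag}. For $s\ge2$ there are constants $C_s,c_s>0$ such that, for centered i.i.d.\ variables $\xi_i$ and $z>0$,
\begin{equation}\label{eq:FN}
\P\Big(\frac1n\sum_{i=1}^n\xi_i>z\Big)\le \exp\Big(-\frac{c_snz^2}{\E\xi_1^2}\Big)+\frac{C_s\,\E|\xi_1|^s}{n^{s-1}z^s}.
\end{equation}

\subsection{Notation}

The sample size $n$ and the exponents $\beta\ge\alpha>0$ are fixed. We set
\[
\gamma=\beta-\alpha,\qquad \theta=\min(1,\alpha/\gamma),\qquad q=1+\theta\in(1,2],
\]
with $\theta=1$ if $\gamma=0$. Thus $1-1/q=\min(1/2,\alpha/\beta)$. The letters $c,C,C_0,C_1$ denote positive universal constants. We write $f(\phi)=\E\, l(\phi,X)$, $J_*=\min J$ and $V_\bx=\min\hJ_\bx$.

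Let $\bX,\bY\sim\mu^n$ and let $\sigma$ be uniform on $\{-1,1\}^n$, all three being independent. The sample $\bZ^\sigma$ has $i$-th entry $X_i$ if $\sigma_i=1$ and $Y_i$ otherwise. The pair $(\bZ^\sigma,\bZ^{-\sigma})$ has the law of $(\bX,\bY)$. The symbols $\P_\sigma$ and $\E_\sigma$ refer to $\sigma$ alone.

\section{Assumptions}\label{sec:ass}

\begin{assumption}[Existence of minimizers]\label{a1}
Each $l(\phi,\cdot)$ is integrable, $\RR$ is not identically $+\infty$, and $S$ and all the $\hS_\bx$ are non-empty. The functions and events defined below from these sets are measurable.
\end{assumption}

\begin{assumption}[Local error bound]\label{a2}
There are $\tau>0$ and a set $\Upsilon\supseteq S$, on which $\RR$ is finite, such that $\tau\vartheta(\phi,S)^\beta\le J(\phi)-J_*$ for all $\phi\in\Upsilon$.
\end{assumption}

\begin{assumption}[Smoothness of the centered cost]\label{a3}
There is an integrable function $h:\Xs\to[0,\infty)$ such that, for all $\phi,\psi\in\Upsilon$ and $x\in\Xs$,
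\[
|l(\phi,x)-l(\psi,x)-f(\phi)+f(\psi)|\le h(x)\,\vartheta(\phi,\psi)^\alpha .
\]
\end{assumption}

The last two assumptions say nothing outside $\Upsilon$. Our conclusions therefore concern the samples in
\[
\G=\{\bx\in\Xs^n:\hS_\bx\subseteq\Upsilon\}.
\]

\begin{assumption}[Empirical growth with positive probability]\label{a4}
There are $\nu>0$ and $\A\subseteq\G$ with $\P(\bX\in\A)\ge\nu$ such that
\[
\frac\tau2\,\vartheta(\phi,\hS_\bx)^\beta\le\hJ_\bx(\phi)-V_\bx
\qquad\text{for all }\bx\in\A,\ \by\in\G,\ \phi\in\hS_\by .
\]
\end{assumption}

\begin{remark}\label{rem:compare}
After a null subset of $\Xs$ is discarded, the assumptions of \cite{Esc} imply ours. Take for $\Upsilon$ the set of points of finite risk at which both the error bound and the quadruple inequality of \cite{Esc} are assumed. The latter reads
\begin{equation}\label{eq:quad}
l(\phi,x)-l(\psi,x)-l(\phi,y)+l(\psi,y)\le a(x,y)\,\vartheta(\phi,\psi)^\alpha .
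\end{equation}
Integrating in $y$ gives Assumption \ref{a3} with $h(x)=\E\,a(x,Y)$, and $\|h\|_{\psi_1}\le\|a\|_{\psi_1}$ by Jensen's inequality. The good event of \cite{Esc} satisfies Assumption \ref{a4} with $\nu=1-p_n\ge1/4$. Finally, $\P(\bX\notin\G)\le p_n$. In the notation of \cite{Esc}, this probability is also at most $\eta(n)+\iota(n)$. It does not involve the probability $\kappa(n)$ that empirical growth fails.
\end{remark}

\section{Main Results}\label{sec:main}

Assumptions \ref{a1}--\ref{a4} are in force unless stated otherwise. The bounds are expressed through the number $m_n$ and the real random variable $T_n$ defined by
\[
m_n=\frac1n\,\E\Big[\Big(\sum_{i=1}^nh(X_i)^q\Big)^{1/q}\Big],\qquad T_n=\frac1n\sum_{i=1}^n\sigma_ih(X_i).
\]
By Jensen's inequality,
\begin{equation}\label{eq:mn}
m_n\le\|h\|_{L^q}\,n^{-\min(1/2,\alpha/\beta)}.
\end{equation}
Moreover, $m_n\le Kn^{1/q-1}+\E(h-K)_+$ for every $K>0$, so $m_n\to0$ for every integrable $h$.

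Samples are compared in the weighted Hamming distance
\[
d(\bx,\by)=\sum_{i:\,x_i\ne y_i}\big(h(x_i)+h(y_i)\big).
\]
We need the following form of the classical concentration of product measures; see \cite{McD} for the martingale method behind it.

\begin{proposition}\label{prop:two}
Let $U>0$, and let $\mathcal E,\B\subseteq\Xs^n$ be measurable sets with $d(\bx,\by)\ge U$ for all $\bx\in\mathcal E$ and $\by\in\B$. For every convex non-decreasing $\Phi:\R\to[0,\infty)$,
\[
\P(\bX\in\mathcal E)\,\P(\bX\in\B)\,\Phi\Big(\frac U{2n}\Big)\le\E\,\Phi(T_n).
\]
\end{proposition}

\subsection{Stability of the Empirical Minimizers}

The next lemma is the stability argument of \cite{Esc}. What matters here is that only one of the two samples has to belong to $\A$.

\begin{lemma}\label{lem:stab}
Let $r>0$ and $U=n\tau r^\gamma/2$. Let $\bx\in\A$ and $\by\in\G$ satisfy $d(\bx,\by)\le sU$, where $0\le s<1$. Then, for all $\phi\in\hS_\by$,
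\[
\vartheta(\phi,\hS_\bx)^\alpha\le r^\alpha s^\theta
\qquad\text{and}\qquad
0\le n\big(\hJ_\bx(\phi)-V_\bx\big)\le Ur^\alpha s^q .
\]
\end{lemma}

\begin{proof}
Let $\rho=\vartheta(\phi,\hS_\bx)$. For $\psi\in\hS_\bx$, the optimality of $\phi$ and Assumption \ref{a3} give
\[
\hJ_\bx(\phi)-V_\bx\le\hJ_\bx(\phi)-\hJ_\bx(\psi)-\hJ_\by(\phi)+\hJ_\by(\psi)\le\frac1n\,d(\bx,\by)\,\vartheta(\phi,\psi)^\alpha .
\]
Taking the infimum over $\psi$ and using Assumption \ref{a4}, we get
\[
\frac{n\tau}2\rho^\beta\le n\big(\hJ_\bx(\phi)-V_\bx\big)\le sU\rho^\alpha .
\]
If $\gamma=0$, this forces $\rho=0$. Otherwise $\rho^\alpha\le r^\alpha s^{\alpha/\gamma}\le r^\alpha s^\theta$. Both claims follow.
\end{proof}

The main work is to show that a positive proportion of the samples have all their minimizers close to $S$. This is done in Section \ref{sec:proofs}.

\begin{lemma}\label{lem:median}
There is a universal constant $C_0$ such that, for every $r>0$ with $\tau r^\gamma\ge C_0\nu^{-22}m_n$,
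\[
\P\big(\bX\in\A,\ \vartheta(\hS;S)\le r\big)\ge\nu/2 .
\]
\end{lemma}

\subsection{Concentration in Probability}

\begin{theorem}\label{thm:main}
Let $\beta\ge\alpha>0$ and suppose that Assumptions \ref{a1}--\ref{a4} hold. Let $r>0$ satisfy $\tau r^{\beta-\alpha}\ge C_0\nu^{-22}m_n$. Then
\[
\P\big(\bX\in\G,\ \vartheta(\hS;S)>2r\big)\le\frac2\nu\cdot\frac{\E\,\Phi(T_n)}{\Phi(\tau r^{\beta-\alpha}/4)}
\]
for every convex non-decreasing $\Phi:\R\to[0,\infty)$ for which the denominator is positive.
\end{theorem}

\begin{proof}
Let $U=n\tau r^\gamma/2$, and set
\[
\mathcal E=\{\bx\in\G:\vartheta(\hS_\bx;S)>2r\},\qquad \B=\{\by\in\A:\vartheta(\hS_\by;S)\le r\}.
\]
Suppose that $\bx\in\G$, $\by\in\B$ and $d(\bx,\by)<U$. Lemma \ref{lem:stab}, with the two samples exchanged, gives $\vartheta(\hS_\bx;\hS_\by)\le r$. By the triangle inequality, $\bx\notin\mathcal E$. Hence Proposition \ref{prop:two} applies to $\mathcal E$ and $\B$, and $\P(\bX\in\B)\ge\nu/2$ by Lemma \ref{lem:median}.
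\end{proof}

Every Chernoff or moment bound for $T_n$ thus transfers to the minimizers.

\begin{corollary}[Sub-exponential constants]\label{cor:exp}
Suppose that $\|h\|_{\psi_1}\le\tau L$ for some $L>0$.
\begin{enumerate}
\item[(i)] Let $\beta>\alpha$, $\delta\in(0,1)$ and $t=\log(2/(\nu\delta))$. With probability at least $\P(\bX\in\G)-\delta$,
\[
\vartheta(\hS;S)\le2\left[L\max\left\{C\nu^{-22}\,n^{-\min(1/2,\alpha/\beta)},\ 8\sqrt{\frac tn},\ \frac{8t}n\right\}\right]^{1/(\beta-\alpha)}.
\]
\item[(ii)] Let $\beta=\alpha$ and $n\ge C\nu^{-44}L^2$. Then
\[
\P\big(\bX\in\G,\ \vartheta(\hS;S)>0\big)\le\frac2\nu\exp\Big(-n\min\Big\{\frac1{64L^2},\frac1{8L}\Big\}\Big).
\]
\end{enumerate}
\end{corollary}

Part (i) with $\nu=1/4$, together with Remark \ref{rem:compare}, gives \eqref{eq:new}. Up to constants, \eqref{eq:new} implies both lines of \eqref{eq:old} with $K=0$. Part (ii) is a dimension-free counterpart of the exact recovery of sharp minima in convex stochastic programs, due to Shapiro and Homem-de-Mello \cite{SH}.

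\begin{corollary}[Heavy tails]\label{cor:heavy}
Let $\beta>\alpha$, $s\ge2$, $h\in L^s(\mu)$ and $\delta\in(0,1)$. With probability at least $\P(\bX\in\G)-\delta$,
\[
\vartheta(\hS;S)\le2\left[\frac{C_{s,\nu}}\tau\left(\frac{\|h\|_{L^2}}{n^{\alpha/\beta}}+\|h\|_{L^2}\sqrt{\frac{\log(2/\delta)}n}+\frac{\|h\|_{L^s}}{n^{1-1/s}\,\delta^{1/s}}\right)\right]^{1/(\beta-\alpha)},
\]
where $C_{s,\nu}$ depends only on $s$ and $\nu$.
\end{corollary}

\subsection{Optimality}

The lower bound covers all pairs $\beta>\alpha$ allowed by the assumptions of \cite{Esc}, which require $\beta\ge1$.

\begin{theorem}\label{thm:lower}
Let $\beta>\alpha>0$ with $\beta\ge1$, let $\tau,L>0$ and $n\ge1$. Call a problem admissible if $\M$ is finite, Assumptions \ref{a1} and \ref{a2} hold with $\Upsilon=\M$, and \eqref{eq:quad} holds with a pseudometric $a$ such that $\|a\|_{\psi_1}\le\tau L$.
\begin{enumerate}
\item[(i)] Let $0<\delta\le1/8$ and $t=\log(1/\delta)$. There is an admissible problem, satisfying Assumption \ref{a4} with $\nu=1/2$, for which
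\[
\P\Big(\vartheta(\hS;S)^{\beta-\alpha}\ge cL\big(n^{-\alpha/\beta}+\sqrt{t/n}+t/n\big)\Big)>\delta .
\]
\item[(ii)] There is an admissible problem for which $\vartheta(\hS;S)^{\beta-\alpha}=L/12$ for every sample of size $n$. Hence Assumption \ref{a4} cannot be dropped.
\end{enumerate}
\end{theorem}

\section{Proof of the Main Results}\label{sec:proofs}

Throughout this section, $H_i=h(X_i)+h(Y_i)$. For all sign vectors $\sigma,\sigma'$,
\begin{equation}\label{eq:dcube}
d(\bZ^\sigma,\bZ^{\sigma'})\le\sum_{i:\,\sigma_i\ne\sigma'_i}H_i .
\end{equation}

\subsection{Proof of Proposition \ref{prop:two}}

Given $(\bX,\bY)$, let $E=\{\sigma:\bZ^\sigma\in\mathcal E\}$ and $B=\{\sigma:\bZ^\sigma\in\B\}$. Then
\[
\P(\bX\in\mathcal E)\,\P(\bX\in\B)=\P(\bZ^\sigma\in\mathcal E,\ \bZ^{-\sigma}\in\B)\le\E\min\{\P_\sigma(E),\P_\sigma(B)\}.
\]
The minimum is zero if $B$ is empty. Otherwise define
\[
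F(\sigma)=\frac1n\min_{\sigma'\in B}\sum_{i:\,\sigma_i\ne\sigma_i'}H_i .
\]
This function vanishes on $B$, and it is at least $U/n$ on $E$ by \eqref{eq:dcube}. So either $F-\E_\sigma F\ge U/(2n)$ on all of $E$, or $\E_\sigma F-F\ge U/(2n)$ on all of $B$.

The martingale decomposition of $F$ is $F-\E_\sigma F=\sum_i\sigma_ic_i(\sigma_1,\dots,\sigma_{i-1})$, with $|c_i|\le H_i/(2n)$. For convex $\Psi$, the quantity $\Psi(z+c)+\Psi(z-c)$ is non-decreasing in $|c|$. Replacing $c_n,c_{n-1},\dots,c_1$ in turn by their bounds gives, for either sign,
\[
\E_\sigma\Phi\big(\pm(F-\E_\sigma F)\big)\le\E_\sigma\Phi\Big(\frac1{2n}\sum_i\sigma_iH_i\Big).
\]
By Markov's inequality, the right-hand side is at least $\Phi(U/(2n))\min\{\P_\sigma(E),\P_\sigma(B)\}$. The argument of $\Phi$ on the right is the average of two variables distributed as $T_n$. Taking expectations and using convexity completes the proof. \qed

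\subsection{Stable Set-Valued Maps on a Subset of the Cube}

Lemma \ref{lem:median} presents two difficulties. Stability is available only on a part of the sample space, and a stable family of sets need not have a stable selection. The next theorem deals with both. Condition (H1) below resembles the hypothesis set stability of \cite{Fos}. Condition (H2) expresses that all minimizers of one empirical risk have the same value.

For $a\in[0,\infty)^n$, put
\[
d_a(\sigma,\sigma')=\sum_{i:\,\sigma_i\ne\sigma_i'}a_i,\qquad
\|v\|_a=\inf\{\lambda\ge0:|v_i|\le\lambda a_i\text{ for all }i\}.
\]

\begin{theorem}\label{thm:cube}
Let $\theta\in(0,1]$, $q=1+\theta$ and $\eta=(\sum_ia_i^q)^{1/q}$. Let $D\subseteq\{-1,1\}^n$. For each $\sigma\in D$, let $\Gamma_\sigma$ be a non-empty set of vectors $v\in\R^n$ with $\|v\|_a<\infty$. Suppose that, whenever $\sigma,\sigma'\in D$ and $s=d_a(\sigma,\sigma')<1$,
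\begin{enumerate}
\item[(H1)] $\inf_{v'\in\Gamma_{\sigma'}}\|v-v'\|_a\le2s^\theta$ for all $v\in\Gamma_\sigma$;
\item[(H2)] $\big|\sum_{i:\,\sigma_i\ne\sigma_i'}\sigma_i(v_i-\tilde v_i)\big|\le2s^q$ for all $v,\tilde v\in\Gamma_\sigma$.
\end{enumerate}
Then
\[
\P_\sigma\Big(\sigma\in D\text{ and }\langle\sigma,v\rangle\ge\tfrac12\max(1,\|v\|_a)\text{ for some }v\in\Gamma_\sigma\Big)\le C_1\eta^{1/11}.
\]
\end{theorem}

\begin{proof}
We may assume that $D\ne\emptyset$ and $0<\eta\le1/4$, since the claim is trivial otherwise.

\medskip\noindent\emph{Step 1: centers and widths.}
For $\sigma\in D$, let $K_i(\sigma)$ be the smallest closed interval, possibly unbounded, that contains $\{v_i:v\in\Gamma_\sigma\}$. Let $y_i(\sigma)$ be its point nearest to $0$. Define
\[
z(\sigma)=\frac{y(\sigma)}{\max(1,\|y(\sigma)\|_a)},\qquad
w_i(\sigma)=\min\{a_i,\operatorname{length}K_i(\sigma)\},\qquad W=\sum_iw_i .
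\]
Let $v\in\Gamma_\sigma$ and $\lambda=\max(1,\|v\|_a)$. Since $y_i$ lies between $0$ and $v_i$, we have $\|y\|_a\le\lambda$ and $|v_i-y_i|\le\min\{\lambda a_i,\operatorname{length}K_i\}\le\lambda w_i$. Therefore
\[
\langle\sigma,v\rangle\le\lambda\big(|\langle\sigma,z(\sigma)\rangle|+W(\sigma)\big).
\]
On the event in the theorem, it follows that
\begin{equation}\label{eq:alt}
|\langle\sigma,z(\sigma)\rangle|\ge\tfrac14\qquad\text{or}\qquad W(\sigma)\ge\tfrac14 .
\end{equation}

Let $\sigma,\sigma'\in D$ and $s=d_a(\sigma,\sigma')<1$. By (H1), the Hausdorff distance between $K_i(\sigma)$ and $K_i(\sigma')$ is at most $2a_is^\theta$. Hence so is $|y_i(\sigma)-y_i(\sigma')|$. The radial retraction onto the unit ball of a normed space is $2$-Lipschitz, so
\begin{equation}\label{eq:lip}
|z_i(\sigma)-z_i(\sigma')|\le4a_i\,d_a(\sigma,\sigma')^\theta,\qquad
|w_i(\sigma)-w_i(\sigma')|\le4a_i\,d_a(\sigma,\sigma')^\theta .
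\end{equation}
These bounds also hold for $s\ge1$, because $|z_i|\le a_i$ and $0\le w_i\le a_i$. The function $d_a^\theta$ is a pseudometric. By McShane's theorem, we extend each $z_i$ and $w_i$ to the whole cube, keeping these ranges and \eqref{eq:lip}. Extension from a good set is also used in \cite{Com,Esc}, where it is applied to a single real function.

\medskip\noindent\emph{Step 2: the centers.}
This step is a weighted version of the second moment bound for stable algorithms \cite{FV,BKZ}. For a function $F$ on the cube, write $F=\E_jF+\sigma_j\partial_jF$, where $\E_jF$ and $\partial_jF$ do not depend on $\sigma_j$. Put $\bar z_i=\E_iz_i$. By \eqref{eq:lip}, $|\partial_iz_i|\le2a_i^q$ and $|\partial_j\bar z_i|\le2a_ia_j^\theta$. For $i\ne j$,
\[
\E_\sigma[\sigma_i\sigma_j\bar z_i\bar z_j]=\E_\sigma[\partial_j\bar z_i\,\partial_i\bar z_j]\le4a_i^qa_j^q .
\]
Also $\sum_i\bar z_i^2\le\sum_ia_i^2\le\eta^2$. Since $\langle\sigma,z\rangle=\sum_i\partial_iz_i+\sum_i\sigma_i\bar z_i$, we obtain
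\begin{equation}\label{eq:center}
\E_\sigma|\langle\sigma,z(\sigma)\rangle|\le2\eta^q+\sqrt{\eta^2+4\eta^{2q}}\le5\eta .
\end{equation}

\medskip\noindent\emph{Step 3: $D$ is sparse in subcubes spanned by wide coordinates.}
Let $N=\lceil\eta^{-2/11}\rceil$ and $\Lambda=33N^3$. Then $N\ge2$ and $N\eta<1$. For $k\ge0$, let
\[
b_k=2^{-k}\eta,\qquad I_k=\{i:b_k/2<a_i\le b_k\}.
\]
Only non-empty classes $I_k$ are considered below. For $\bi=(i_1,\dots,i_N)\in I_k^N$, call the pair $(\sigma,\bi)$ \emph{wide} if $\sigma\in D$, the indices $i_j$ are distinct, and $w_{i_j}(\sigma)\ge\Lambda a_{i_j}^q$ for every $j$. Let $\mathcal C(\sigma,\bi)$ be the subcube of points that agree with $\sigma$ outside $\bi$. We claim that
\begin{equation}\label{eq:sparse}
(\sigma,\bi)\text{ wide}\quad\Longrightarrow\quad|D\cap\mathcal C(\sigma,\bi)|\le\sqrt{2/N}\;2^N .
\end{equation}

For each $j$, choose $u^j\in\Gamma_\sigma-\Gamma_\sigma$ with $u^j_{i_j}\ge\Lambda a_{i_j}^q/2\ge\Lambda b_k^q/8$. Consider $u=N^{-1}\sum_j\xi_ju^j$, with independent uniform signs $\xi_j$. Whatever the other signs are, one of the two values of $\xi_j$ gives
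\[
|u_{i_j}|\ge\frac{\Lambda b_k^q}{8N}>4N^2b_k^q .
\]
We can therefore fix the signs so that this holds for at least $N/2$ values of $j$.

Every $\sigma'\in D\cap\mathcal C(\sigma,\bi)$ has $d_a(\sigma,\sigma')\le Nb_k<1$. Applying (H2) to each $u^j$ and averaging gives
\[
\Big|\sum_{i:\,\sigma_i\ne\sigma_i'}\sigma_iu_i\Big|\le2N^2b_k^q .
\]
The Erd\H os--Littlewood--Offord inequality now yields \eqref{eq:sparse}.

\medskip\noindent\emph{Step 4: the widths.}
The wide coordinates depend on $\sigma$. To use \eqref{eq:sparse}, we select subcubes with weights that are nearly constant on each selected subcube. On the whole cube, define
\[
\omega_i=w_i+\Lambda a_i^q,\qquad W_k=\sum_{i\in I_k}\omega_i,\qquad F_k=1+\sum_{m\le k}W_m,\qquad
\pi_k=\frac{W_k}{F_{k-1}F_k},
\]
where $F_{-1}=1$ and empty sums are zero. Since $\pi_k=1/F_{k-1}-1/F_k$,
\begin{equation}\label{eq:tele}
\frac W{1+W}\le\sum_k\pi_k\le1 .
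\end{equation}
For $\bi\in I_k^N$, set
\[
Q(\sigma,\bi)=\pi_k(\sigma)\prod_{j=1}^N\frac{\omega_{i_j}(\sigma)}{W_k(\sigma)},
\qquad\text{so that}\qquad\sum_{\bi\in I_k^N}Q(\sigma,\bi)=\pi_k(\sigma).
\]

Let $\sigma'\in\mathcal C(\sigma,\bi)$ and $i\in I_m$ with $m\le k$. Then $d_a(\sigma,\sigma')\le Nb_k\le2Na_i$, and \eqref{eq:lip} gives
\[
|\omega_i(\sigma)-\omega_i(\sigma')|\le8Na_i^q\le\frac1N\min\{\omega_i(\sigma),\omega_i(\sigma')\}.
\]
So each of $\omega_{i_j}$, $W_k$, $F_{k-1}$ and $F_k$ varies by a factor of at most $1+1/N$ on the subcube. Consequently $Q(\cdot,\bi)$ varies there by a factor of at most $(1+1/N)^{2N+1}\le e^3$. For fixed $\bi$, the sets $\mathcal C(\sigma,\bi)$ partition the cube. By \eqref{eq:sparse}, the points $\sigma$ with $(\sigma,\bi)$ wide occupy a proportion at most $\sqrt{2/N}$ of each of them. Hence
\begin{equation}\label{eq:transport}
\E_\sigma\big[Q(\sigma,\bi)\one_{\{(\sigma,\bi)\text{ wide}\}}\big]\le e^3\sqrt{2/N}\;\E_\sigma Q(\sigma,\bi).
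\end{equation}

Call the class $k$ \emph{heavy} at $\sigma$ if
\[
W_k(\sigma)\ge8N\Lambda\sum_{i\in I_k}a_i^q+4N^2\Lambda b_k .
\]
Suppose that $\sigma\in D$ and that $k$ is heavy at $\sigma$. Draw $i_1,\dots,i_N$ independently from $I_k$, with probabilities $\omega_i(\sigma)/W_k(\sigma)$.
\begin{itemize}
\item An index with $w_i<\Lambda a_i^q$ has $\omega_i<2\Lambda a_i^q$. The probability of drawing at least one such index is at most $2N\Lambda\sum_{i\in I_k}a_i^q/W_k\le1/4$.
\item Every $i\in I_k$ has $\omega_i\le2\Lambda b_k$. The probability of a repeated index is at most $N^2\Lambda b_k/W_k\le1/4$.
\end{itemize}
The wide pairs thus carry at least half of $\sum_\bi Q(\sigma,\bi)$. Summing \eqref{eq:transport} over $\bi$ and $k$, and using \eqref{eq:tele}, we get
\[
\E_\sigma\Big[\one_D\sum_{k\text{ heavy}}\pi_k\Big]\le2e^3\sqrt{2/N}.
\]
For the other classes, $\pi_k\le W_k$ and $\sum_kb_k\le2\eta$ give
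\[
\sum_{k\text{ not heavy}}\pi_k\le8N\Lambda\eta^q+8N^2\Lambda\eta\le528N^5\eta .
\]
By \eqref{eq:tele} and the choice of $N$,
\begin{equation}\label{eq:width}
\E_\sigma\Big[\one_D\frac W{1+W}\Big]\le C\eta^{1/11}.
\end{equation}
Markov's inequality, applied to \eqref{eq:center} and \eqref{eq:width}, bounds the two alternatives in \eqref{eq:alt}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:median}}

Let $U=n\tau r^\gamma/2$ and $\varepsilon=m_n/(\tau r^\gamma)$. We bound the probability of the following set from above and from below:
\[
\mathcal H=\big\{(\bx,\by)\in\A\times\A:\ \hJ_\by(\phi)-V_\by\ge\tau r^\beta/2\text{ for some }\phi\in\hS_\bx\big\}.
\]

\paragraph{Upper bound.}
Condition on $(\bX,\bY)$. Write $\hJ_\sigma$, $\hS_\sigma$ and $V_\sigma$ for the objects attached to $\bZ^\sigma$. With $g_i(\phi)=l(\phi,Y_i)-l(\phi,X_i)$, we have, for $\phi\in\Upsilon$,
\begin{equation}\label{eq:linear}
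n\big(\hJ_{\sigma'}(\phi)-\hJ_\sigma(\phi)\big)=\sum_{i:\,\sigma_i\ne\sigma_i'}\sigma_ig_i(\phi).
\end{equation}
We apply Theorem \ref{thm:cube} with $a_i=H_i/U$ and
\[
D=\{\sigma:\bZ^\sigma\in\A,\ \bZ^{-\sigma}\in\A\},\qquad
\Gamma_\sigma=\Big\{\frac{g(\phi)-g(\psi)}{Ur^\alpha}:\phi\in\hS_\sigma,\ \psi\in\hS_{-\sigma}\Big\}.
\]
Assumption \ref{a3} gives
\begin{equation}\label{eq:g}
\|g(\phi)-g(\phi')\|_a\le U\vartheta(\phi,\phi')^\alpha\qquad(\phi,\phi'\in\Upsilon).
\end{equation}

Let $\sigma,\sigma'\in D$ with $s=d_a(\sigma,\sigma')<1$. By \eqref{eq:dcube}, Lemma \ref{lem:stab} applies to the pair $\bZ^\sigma,\bZ^{\sigma'}$ and to the pair $\bZ^{-\sigma},\bZ^{-\sigma'}$. Its first inequality and \eqref{eq:g} give (H1). By its second inequality, as $\phi$ ranges over $\hS_\sigma$, the sum in \eqref{eq:linear} stays in the interval
\[
n(V_{\sigma'}-V_\sigma)+[0,Ur^\alpha s^q].
\]
Likewise, the same sum evaluated at $\psi\in\hS_{-\sigma}$ stays in an interval of length $Ur^\alpha s^q$. This gives (H2).

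Now suppose that $(\bZ^\sigma,\bZ^{-\sigma})\in\mathcal H$, and let $\phi\in\hS_\sigma$ be as in the definition of $\mathcal H$. Put $\rho=\max\{r,\vartheta(\phi,\hS_{-\sigma})\}$. That definition and Assumption \ref{a4} give
\[
n\big(\hJ_{-\sigma}(\phi)-V_{-\sigma}\big)\ge\frac{n\tau}2\rho^\beta\ge U\rho^\alpha .
\]
Choose $\psi\in\hS_{-\sigma}$ with $\vartheta(\phi,\psi)^\alpha\le2\rho^\alpha$, and let $v\in\Gamma_\sigma$ correspond to $(\phi,\psi)$. By \eqref{eq:g}, $\max(1,\|v\|_a)\le2(\rho/r)^\alpha$. By \eqref{eq:linear} with $\sigma'=-\sigma$,
\[
Ur^\alpha\langle\sigma,v\rangle=n\big(\hJ_{-\sigma}(\phi)-V_{-\sigma}\big)+n\big(\hJ_\sigma(\psi)-V_\sigma\big)\ge U\rho^\alpha .
\]
So $\sigma$ belongs to the event of Theorem \ref{thm:cube}. Since $\E\eta\le2nm_n/U=4\varepsilon$, Jensen's inequality gives
\begin{equation}\label{eq:upper}
\P\big((\bX,\bY)\in\mathcal H\big)\le C_1(4\varepsilon)^{1/11}.
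\end{equation}

\paragraph{Lower bound.}
Let $\A'=\{\bx\in\A:\vartheta(\hS_\bx;S)>r\}$ and fix $\bx\in\A'$. Choose $\phi\in\hS_\bx$ with $\rho:=\vartheta(\phi,S)>r$, and $\phi_*\in S$ with $\vartheta(\phi,\phi_*)^\alpha\le2\rho^\alpha$. Then
\[
\hJ_\bY(\phi)-V_\bY\ge\hJ_\bY(\phi)-\hJ_\bY(\phi_*)=J(\phi)-J_*+\frac1n\sum_{i=1}^n\xi_i,
\]
where the $\xi_i$ are independent and centered, and $|\xi_i|\le2\rho^\alpha h(Y_i)$. By symmetrization, and since $q\le2$,
\[
\E\Big|\frac1n\sum_i\xi_i\Big|\le\frac2n\,\E\Big[\Big(\sum_i\xi_i^2\Big)^{1/2}\Big]\le4\rho^\alpha m_n .
\]
Assumption \ref{a2} gives $J(\phi)-J_*\ge\tau\rho^\beta$. By Markov's inequality, $\hJ_\bY(\phi)-V_\bY\ge\tau\rho^\beta/2$ outside an event of probability at most $8m_n/(\tau\rho^\gamma)\le8\varepsilon$. Thus $\P((\bx,\bY)\in\mathcal H)\ge\nu-8\varepsilon$ for every $\bx\in\A'$. With \eqref{eq:upper} and Fubini's theorem,
\[
(\nu-8\varepsilon)\,\P(\bX\in\A')\le C_1(4\varepsilon)^{1/11}.
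\]
By hypothesis $\varepsilon\le\nu^{22}/C_0$. For $C_0$ large enough, $8\varepsilon\le\nu/2$ and the right-hand side is at most $\nu^2/4$. Hence $\P(\bX\in\A')\le\nu/2$, which proves the lemma. \qed

\section{Applications}\label{sec:app}

\subsection{Uniformly Convex Regularization}

Let $\M$ be a separable Lebesgue space $L^\beta$ with $2\le\beta<\infty$, and let $\RR=\lambda\|\cdot\|_\beta^\beta$ with $\lambda>0$. Suppose that $l(\cdot,x)$ is convex and $h_0(x)$-Lipschitz, with $h_0$ sub-exponential, and that $l(0,\cdot)$ is integrable. The risks are continuous, strictly convex and coercive, so they have unique minimizers.

Clarkson's inequality, applied to a point and the minimizer, shows that $J$ and every $\hJ_\bx$ grow with exponent $\beta$ and constant $\tau=2^{1-\beta}\lambda$. The assumptions hold with $\Upsilon=\M$, $\nu=1$, $\alpha=1$ and $h=h_0+\E h_0$. By Corollary \ref{cor:exp}, for $t\ge1$ and with probability at least $1-2e^{-t}$,
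\[
\|\widehat\phi-\phi_*\|_\beta\le C\left[\frac{\|h_0\|_{\psi_1}}\lambda\Big(n^{-1/\beta}+\sqrt{t/n}+t/n\Big)\right]^{1/(\beta-1)} .
\]
The rate $n^{-1/(\beta(\beta-1))}$ therefore holds with probability at least $1-2\exp(-n^{1-2/\beta})$. The bound \eqref{eq:old} does not apply when $\beta\ge3$.

\subsection{Leading Eigenvector under a Fourth Moment}

This example shows how little is needed to check Assumption \ref{a4}. Let $\M$ be the unit sphere of $\R^p$ with its geodesic distance, and let $l(\phi,x)=-\langle\phi,x\rangle^2$. Suppose that $\Sigma=\E XX^T$ has a gap $\Delta>0$ between its two largest eigenvalues. It is shown in \cite[Section 6.2]{Esc} that Assumption \ref{a2} holds on $\M$ with $\beta=2$ and $\tau=4\Delta/\pi^2$. It is also shown there that empirical growth holds whenever $\|n^{-1}\sum_iX_iX_i^T-\Sigma\|_{\rm op}\le\Delta/4$.

By Chebyshev's inequality in Frobenius norm, this event has probability at least $1/2$ once $n\ge32\,\E\|X\|_2^4/\Delta^2$. Assumption \ref{a3} holds with $\alpha=1$ and $h(x)=2\|xx^T-\Sigma\|_{\rm op}$. Corollary \ref{cor:heavy} then applies at every confidence level. In this particular case, matrix perturbation theory provides another route.

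\section{Discussion}

Corollary \ref{cor:exp} and Theorem \ref{thm:lower} determine the worst-case concentration rate in the framework of \cite{Esc}, up to constants, for all $\beta>\alpha$. In particular, nothing degenerates at $\beta-\alpha=2$. Empirical growth remains necessary, but it only has to be checked with positive probability.

Two limitations should be stated. First, the constant $C_0$ produced by the proof is very large, and the power $\nu^{-22}$ has not been optimized. The explicit constants of \cite{Esc} can be numerically better where its theorem applies. Second, optimality refers to the class defined by the assumptions. For the smaller class in which every sample satisfies empirical growth, Remark \ref{rem:convex} shows that the rate is still optimal when $\beta\ge2\alpha\ge2$. We make no such claim for the other exponents.

\appendix
\section{Additional Proofs}

\subsection{Proofs of the Corollaries}

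\begin{proof}[Proof of Corollary \ref{cor:exp}]
Let $K=\tau L$, so that $\E e^{h/K}\le2$. Expanding the exponential gives $\|h\|_{L^2}\le\sqrt2K$, and $\E\cosh(\lambda h)\le1+\lambda^2K^2$ for $0\le\lambda\le1/K$. Hence $\E e^{\lambda nT_n}\le e^{n\lambda^2K^2}$ for these $\lambda$.

Given $t>0$, take $\lambda=K^{-1}\min(1,\sqrt{t/n})$ and $\Phi(z)=e^{\lambda nz}$. Then $\E\Phi(T_n)/\Phi(u)\le e^{-t}$ for all $u\ge2K\max(\sqrt{t/n},t/n)$. By Theorem \ref{thm:main} and \eqref{eq:mn},
\[
\P\big(\bX\in\G,\ \vartheta(\hS;S)>2r\big)\le\frac2\nu e^{-t}
\]
whenever
\[
r^\gamma\ge L\max\Big\{\sqrt2C_0\nu^{-22}n^{-\min(1/2,\alpha/\beta)},\ 8\sqrt{t/n},\ 8t/n\Big\}.
\]
This proves (i). In case (ii) we have $r^\gamma=1$, and the condition holds for every $r>0$ with $t=n\min\{1/(64L^2),1/(8L)\}$. Let $r\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:heavy}]
For $u>0$, take $\tau r^\gamma=8u$ and $\Phi(z)=(z-u)_+$. By \eqref{eq:FN}, the bound of Theorem \ref{thm:main} is
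\[
\frac2{\nu u}\int_u^\infty\P(T_n>z)\,dz\le\frac2\nu\left[\frac{\|h\|_{L^2}^2}{2c_snu^2}\exp\Big(-\frac{c_snu^2}{\|h\|_{L^2}^2}\Big)+\frac{C_s\|h\|_{L^s}^s}{n^{s-1}u^s}\right].
\]
Let $u$ be a large multiple, depending on $s$ and $\nu$, of the sum of the three terms in the corollary. The right-hand side is then at most $\delta$, and the condition on $r$ holds by \eqref{eq:mn}. If $h=0$ almost everywhere, then $T_n=0$ and $m_n=0$, and we let $u\downarrow0$ instead.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

For (i), it suffices to attain each of the three terms separately and to keep the largest. The two constructions based on subsets use minimizers that memorize the sample, in the spirit of \cite{SSSS}.

\paragraph{The term $n^{-\alpha/\beta}$.}
Let $\mu$ be uniform on $\{1,\dots,4n\}$, and let $\M$ consist of all subsets of this set. Define $\rho$ and $b$ by $\rho^\gamma=L/(12n)$ and $b=4n\tau\rho^\beta=\tau L\rho^\alpha/3$. Set
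\[
\vartheta(\phi,\psi)=\rho\,|\phi\triangle\psi|^{1/\beta},\qquad l(\phi,x)=-b\,\one_{\{x\in\phi\}},\qquad\RR(\phi)=\frac{b|\phi|}{2n}.
\]
Since $\beta\ge1$, $\vartheta$ is a metric. We have $J(\phi)=b|\phi|/(4n)=\tau\vartheta(\phi,\emptyset)^\beta$. Inequality \eqref{eq:quad} holds with $a(x,y)=2b\rho^{-\alpha}\one_{\{x\ne y\}}$, and $\|a\|_{\psi_1}\le2\tau L/(3\log2)\le\tau L$.

If $j$ occurs $N_j$ times in the sample, then $\hJ_\bx(\phi)=(b/n)\sum_{j\in\phi}(1/2-N_j)$. The unique minimizer $\widehat\phi$ is the set of observed points, and
\[
\hJ_\bx(\phi)-V_\bx\ge\frac b{2n}|\phi\triangle\widehat\phi|=2\tau\vartheta(\phi,\widehat\phi)^\beta .
\]
So Assumption \ref{a4} holds with $\nu=1$. Finally, $\E[n-|\widehat\phi|]\le\sum_{i=1}^n(i-1)/(4n)\le n/8$. Hence $|\widehat\phi|\ge n/2$ with probability at least $3/4$, and on this event
\[
\vartheta(\hS;S)^\gamma\ge\frac L{12n}\Big(\frac n2\Big)^{\gamma/\beta}\ge\frac L{24}\,n^{-\alpha/\beta}.
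\]

\paragraph{The terms $\sqrt{t/n}$ and $t/n$.}
Let $\mu$ be a symmetric integrable law on $\R$. Let $\M=\{0,1\}$ with $\vartheta(0,1)=r$, and set
\[
l(\phi,x)=-r^\alpha\phi x,\qquad\RR(\phi)=\tau r^\beta\phi .
\]
Then $S=\{0\}$, Assumption \ref{a2} holds, and \eqref{eq:quad} holds with $a(x,y)=|x-y|$. With $\bar X$ denoting the sample mean,
\[
\hJ_\bX(1)-\hJ_\bX(0)=r^\alpha(\tau r^\gamma-\bar X).
\]
Empirical growth holds when $\bar X\le\tau r^\gamma/2$, an event of probability at least $1/2$. On the other hand, $\vartheta(\hS;S)=r$ whenever $\bar X\ge\tau r^\gamma$.

Let $X=b\xi$, where $\xi$ is standard Gaussian or has density $e^{-|x|}/2$. Take $b=c\tau L$, with $c$ small enough that $\|a\|_{\psi_1}\le\tau L$. Recall that $t\ge\log8$. In the Gaussian case, choose $\tau r^\gamma=(b/2)\sqrt{t/n}$. Then
\[
\P(\bar X\ge\tau r^\gamma)=\P(\xi\ge\sqrt t/2)>e^{-t},
\]
by the bound $\P(\xi\ge z)\ge z(1+z^2)^{-1}(2\pi)^{-1/2}e^{-z^2/2}$. In the second case, choose $\tau r^\gamma=bt/(4n)$. Then
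\[
\P(\bar X\ge\tau r^\gamma)\ge\P(\xi_1\ge t/4)\,\P\Big(\sum_{i=2}^n\xi_i\ge0\Big)\ge\frac14e^{-t/4}>e^{-t}.
\]
This proves (i). In all three examples $\M$ is finite and $S$ is a single point. By the law of large numbers, the probability of empirical growth tends to one as the sample size increases with the problem fixed, as \cite{Esc} requires.

\paragraph{Proof of (ii).}
Let $\mu$ be uniform on $\{1,\dots,4n\}$. Let $\M$ consist of $\emptyset$ and all subsets of size $n$, any two distinct elements being at distance $r$, where $r^\gamma=L/12$. With $b=4\tau r^\beta=\tau Lr^\alpha/3$, set
\[
l(\phi,x)=-b\,\one_{\{x\in\phi\}},\qquad\RR(\phi)=\frac b2\,\one_{\{\phi\ne\emptyset\}} .
\]
Then $J(\phi)=\tau\vartheta(\phi,\emptyset)^\beta$, and \eqref{eq:quad} holds as in the first example. Every sample is contained in some $\phi\in\M$, for which $\hJ_\bx(\phi)=-b/2<0=\hJ_\bx(\emptyset)$. Hence $\vartheta(\hS;S)=r$. \qed

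\begin{remark}\label{rem:convex}
When $\beta\ge2\alpha\ge2$, the last two terms are also attained with $\nu=1$. Let $k=\beta/\alpha$, $\M=\R$, $\vartheta(\phi,\psi)=|\phi-\psi|^{1/\alpha}$, $l(\phi,x)=-\phi x$ and $\RR(\phi)=|\phi|^k/k$. By the uniform convexity of $|\cdot|^k$, the risk and every empirical risk grow with exponent $\beta$ and constant $\tau=2^{1-k}/k$. For centered $\mu$ we have $\vartheta(\hS;S)^\gamma=|\bar X|$. The two laws used above give the claim, with a constant depending on $k$.
\end{remark}

\end{document}
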